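# The crosscorrelation transition of two directed polymers in weak disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how the free energies of two directed polymers are correlated when they feel Gaussian potentials with variances $g_1,g_2$ and crosscorrelation $\tilde g>0$. The transverse dimension is $d\ge3$, and $g_1,g_2$ lie anywhere below the strong-disorder threshold. The polymers never bind. There is nevertheless a sharp transition at $\tilde g=g_*=\ln(1/\pi_d)$, where $\pi_d$ is the return probability of the random walk. Below $g_*$ the free-energy covariance decays as $|x|^{2-d}$, with an explicit amplitude independent of $g_1,g_2$. At $g_*$ it is of order $|x|^{2-d}\ln|x|$. Above $g_*$ it decays as $|x|^{2-d+\eta+o(1)}$. We identify $\eta$ exactly through joint fractional moments, and show that it varies continuously and vanishes linearly at $g_*$. The derivations are rigorous.

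## I. INTRODUCTION

### A. Background

A directed polymer in a quenched random potential is one of the simplest systems in which disorder produces a phase transition. Its free energy obeys the Kardar-Parisi-Zhang (KPZ) equation. Two polymers with no direct interaction give two KPZ equations, linked only by the crosscorrelation $\tilde g$ of their noises. Following earlier work on overlaps [2], Basu [1] analysed this pair by a one-loop renormalisation group in the plane of $\tilde g$ and the noise strength $g$. He predicted a second-order binding transition at a threshold value of $\tilde g$.

Later work points to decoupling instead. For $\tilde g<g$ the fraction of contacts vanishes at every temperature, by Chatterjee's link between chaos and superconcentration [3] and the variance bound of Ref. [4]. In $d=1$, decoupling of the two KPZ equations is argued in Ref. [5], and a decoupling of two temperatures in one noise is proved in Ref. [6]. These results leave open whether any transition in $\tilde g$ survives.

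For $d\ge3$ a single polymer has two thresholds. Its normalised partition function has a finite second moment for $g<g_*$, and it stays in weak disorder up to $g_c>g_*$ [7]. Below $g_*$ the free energy has Edwards-Wilkinson fluctuations [8], and the covariance of the *partition functions* is computable [9]. Between $g_*$ and $g_c$ the closest results are those of Junk, Lacoin and Nakajima. They concern the power-law tail of the partition function [10], a local limit theorem [11], and the typical size of spatial averages [12]. All of them treat one potential.

### B. Results

We find the crosscorrelation of the two free energies for all $g_1,g_2<g_c$ and all admissible $\tilde g>0$. A transition does survive, inside the window $g_*<g<g_c$ that the one-loop theory does not resolve. It is a transition in the decay exponent of the crosscorrelation, driven by rare regions that attract both polymers. We know of no earlier determination of this transition, or of the decay of the free-energy covariance at or beyond $g_*$.

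Section II states the phase diagram and expresses the crosscorrelation as a sum over contacts. Section III treats the normal phase, Section IV the anomalous exponent, and Section V the crossover between them. Section VI is a summary.

## II. TWO POLYMERS IN CORRELATED RANDOM MEDIA

### A. Model

We put the model of Ref. [1] on a lattice. Sites are $b=(n,y)$, with time $n=n(b)$ and $y\in\mathbb Z^d$, $d\ge3$. A point $x$ stands for $(0,x)$. We use only sites with $n+\sum_jy_j$ even. Let $P(a,b)$ be the transition probability of the simple random walk.

The pairs $(V_1(b),V_2(b))$ are independent centred Gaussian vectors with variances $g_1,g_2>0$ and covariance $\tilde g$. Positivity of the covariance matrix requires

$$|\tilde g|\le\sqrt{g_1g_2}. \tag{1}$$

The weights are $\zeta_i(b)=e^{V_i(b)-g_i/2}$. The partition function $Z_i(a,b)$ sums, over paths from $a$ to $b$, the path probability times the product of $\zeta_i$ along the path, with $a$ excluded and $b$ included. The martingale

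$$W_{i,N}(a)=\sum_{n(b)=N}Z_i(a,b)$$

has a limit $W_i(a)$, which is positive for $g_i<g_c$ and zero for $g_i>g_c$ [13]. Up to sign, the free energy is $h_i(x)=\ln W_i(x)$.

We start the polymers at $x_1=0$ and $x_2=x$, and put $R=|x|$. Polymer $i$ visits $b$ with probability

$$\mu_i(b)=Z_i(x_i,b)W_i(b)/W_i(x_i). \tag{2}$$

We study the crosscorrelation $\Gamma$ and compare it with the lattice Green function $G(x)\sim\text{const}\cdot R^{2-d}$:

$$\Gamma(x)=\operatorname{Cov}\big(h_1(0),h_2(x)\big),\qquad G(x)=\sum_bP(0,b)P(x,b). \tag{3}$$

Two independent walks started together have $L$ further contacts, with $\Pr(L\ge k)=\pi_d^k$. Set $g_*=\ln(1/\pi_d)$ and $\tau=\tilde g-g_*$. For $\mathbf p\in[0,1]^2$ write $|\mathbf p|=p_1+p_2$, and define

$$M(\mathbf p)=E\big[W_1(0)^{p_1}W_2(0)^{p_2}\big],\qquad q=\sup\{|\mathbf p|:M(\mathbf p)<\infty\},\qquad \eta=d(2-q). \tag{4}$$

Constants $c,C,R_0$ depend only on $d,g_1,g_2$ unless stated otherwise.

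### B. The phase diagram

**Theorem.** *Let $d\ge3$, $0<g_1,g_2<g_c$ and $0<\tilde g\le\sqrt{g_1g_2}$.*

*(a) The expected number of contacts, $\sum_bE[\mu_1(b)\mu_2(b)]$, is at most $C$.*

*(b) If $\tau<0$, then*

$$\lim_{R\to\infty}\frac{\Gamma(x)}{G(x)}=\frac{(1-\pi_d)(e^{\tilde g}-1)}{1-\pi_de^{\tilde g}}. \tag{5}$$

*(c) Let $\Phi(k)=\int_0^ke^{\tau t}dt$. For $R\ge R_0$, uniformly in $\tilde g$,*

$$c\,\tilde g\,\Phi(c\ln R)\le R^{d-2}\,\Gamma(x)\le C\,\tilde g\,\Phi(C\ln R). \tag{6}$$

*(d) As $R\to\infty$,*

$$\Gamma(x)=R^{\,2-d+\eta+o(1)}. \tag{7}$$

*The exponent $\eta$ is continuous in $(g_1,g_2,\tilde g)$, nondecreasing in $\tilde g$, and smaller than $d-2$. It vanishes for $\tau\le0$, and $c\tau\le\eta\le C\tau$ for $\tau>0$.*

For $g_1=g_2=g$ this gives three regimes.

1. **$g<g_*$.** Both the autocorrelations and the crosscorrelation decay as $R^{2-d}$.
2. **$\tilde g<g_*<g<g_c$.** Each autocorrelation is anomalous, as the theorem with $\tilde g=g$ shows. The crosscorrelation still obeys Eq. (5), with the same amplitude.
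3. **$g_*<\tilde g\le g<g_c$.** The crosscorrelation is anomalous, although the polymers are unbound.

On the line $\tilde g=g_*$, Eq. (6) gives $\Gamma\asymp R^{2-d}\ln R$. On either side, the crossover length $\ell_\times$ satisfies $\ln\ell_\times\asymp1/|\tau|$, so it diverges faster than any power. Two inverse temperatures in one standard Gaussian medium correspond to $g_i=\beta_i^2$ and $\tilde g=\beta_1\beta_2$. Their transition lies on the hyperbola $\beta_1\beta_2=g_*$.

The "bound Gaussian" phase of Ref. [1] lies in the wedge $\tilde g>g$, which Eq. (1) excludes. Regime 3 takes its place.

### C. Estimates for one polymer

We use two published results.

First, in weak disorder $W_{i,N}$ is bounded in $L^p$ for every $p<1+2/d$ (Ref. [10], Corollary 2.8). The partition function at variance $g$ is the Ornstein-Uhlenbeck average of the one at $g'\in(g,g_c)$, with parameter $\sqrt{g/g'}$. Gaussian hypercontractivity therefore improves the range to $p<1+2g'/(dg)$. We fix exponents $1+2/d<r<r'<2$ such that both martingales are bounded in $L^{r'}$, and put $\alpha=d(r-1)/2-1>0$.

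Second, let $X_i=Z_i(x_i,b)/[P(x_i,b)\zeta_i(b)]$ for $b=(n,y)$. Let $\overleftarrow W_{i,t}(b)$ be the partition function of $t$ steps backwards from $b$, without the weight at $b$. Junk's local limit theorem (Ref. [11], Theorem 1.1 and Corollary 1.6) gives $\kappa>0$ such that

$$\sup_{|y-x_i|\le\kappa n}\|X_i\|_r\le C,\qquad \lim_{t\to\infty}\ \sup_{n\ge t^5,\ |y-x_i|\le n^{5/8}}\big\|X_i-W_{i,t}(x_i)\overleftarrow W_{i,t}(b)\big\|_r=0. \tag{8}$$

Three consequences will be needed:

$$\sum_{n(b)=n}E\,Z_i(0,b)^r\le Cn^{-1-\alpha}, \tag{9}$$

$$E|W_i(0)-W_{i,T}(0)|^r\le CT^{-\alpha}, \tag{10}$$

$$\sup_NE\,W_{i,N}(0)^{-s}<\infty\quad\text{for every }s>0. \tag{11}$$

For Eq. (9), the sites with $|y|\le\kappa n$ are covered by Eq. (8) and $P(0,b)\le Cn^{-d/2}$. On the other sites, use Hölder's inequality between $\sum EZ_i\le Ce^{-cn}$ and $\sum EZ_i^{r'}\le EW_{i,n}^{r'}\le C$.

For Eq. (10), write $W_i-W_{i,T}$ as the sum of the martingale differences $[Z_i(0,b)/\zeta_i(b)](\zeta_i(b)-1)$ over $n(b)>T$. Then apply the von Bahr-Esseen inequality and Eq. (9).

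For Eq. (11) we use Talagrand's argument, as in Ref. [14]. The function $\ln W_{i,N}(0)$ is convex in $V_i$, with gradient $Z_i(0,b)W_{i,N}(b)/W_{i,N}(0)$. By Eq. (9), the $\ell^r$ norm of the numerator, and hence its $\ell^2$ norm, is bounded in probability. So for some $K$ independent of $N$ there is a set $A$ of probability at least $1/2$ on which $W_{i,N}\ge1/K$ and the gradient has $\ell^2$ norm at most $K$. Convexity gives $\ln W_{i,N}\ge-\ln K-K\operatorname{dist}(V_i,A)$, and Gaussian concentration proves Eq. (11).

In particular $\ln W_{i,N}\to h_i$ in $L^2$.

### D. The effective interaction

Let the crosscorrelation be a site-dependent number $\gamma_b\in[0,\tilde g]$. This does not change the law of either potential. For functions $F_i$ of finitely many values of $V_i$, Gaussian integration by parts gives

$$\partial_{\gamma_b}E[F_1F_2]=E[\partial_bF_1\,\partial_bF_2],\qquad \partial_bF_i=\partial F_i/\partial V_i(b). \tag{12}$$

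Thus $E[F_1F_2]$ is nondecreasing in each $\gamma_b$ when both functions are increasing. We also use Pitt's theorem [15]: increasing functions of a Gaussian vector with nonnegative covariances are nonnegatively correlated.

Write $E_{n,\gamma}$ for the average with crosscorrelation $0$ before time $n$, $\gamma$ at time $n$, and $\tilde g$ afterwards. Switching on the time slices from the last to the first, Eq. (12) gives

$$\Gamma(x)=\sum_b\int_0^{\tilde g}d\gamma\;E_{n(b),\gamma}[\mu_1(b)\mu_2(b)]. \tag{13}$$

We justify the limit of infinite length below.

Since $\mu_i\le\mu_i^{p_i}$, we may raise Eq. (2) to the power $p_i$. Pitt's theorem separates the denominators, and Eq. (11) bounds their average. Before time $n(b)$ the two potentials are independent, so Jensen's inequality applies to each. The weights at $b$ contribute at most $e^{\tilde g}$. Hence

$$E_{n(b),\gamma}[\mu_1(b)\mu_2(b)]\le C\,M(\mathbf p)\,P(0,b)^{p_1}P(x,b)^{p_2}. \tag{14}$$

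The same bound holds at finite length, with the finite-length moment in place of $M$. At $\mathbf p_0=(r/2,r/2)$ it is uniform in the length and summable in $b$. Dominated convergence therefore establishes Eq. (13).

Now use $P(0,(n,y))\le Cn^{-d/2}e^{-c|y|^2/n}$ to sum Eq. (14). For $|\mathbf p|\ge r$ we obtain

$$\Gamma(x)\le C\,\tilde g\,M(\mathbf p)\,R^{\,d+2-d|\mathbf p|}. \tag{15}$$

The constant is uniform in $\mathbf p$, because $p_i\ge r-1$.

With the full crosscorrelation at all times, the same separation of denominators and the Cauchy-Schwarz inequality give

$$\sum_bE[\mu_1(b)\mu_2(b)]\le C\prod_i\Big(\sum_bE\big[Z_i(x_i,b)W_i(b)\big]^r\Big)^{1/2}\le C,$$

by Eq. (9). This proves part (a).

## III. THE NORMAL PHASE

Fix $\tilde g<g_*$; constants in this section may depend on it. If $L_N$ counts contacts up to time $N$, then $E[W_{1,N}(0)W_{2,N}(0)]=Ee^{\tilde gL_N}$. Fatou's lemma bounds $M(1,1)$ above by the limit. Pitt's theorem gives $E[W_1(b)W_2(b')]\ge1$, and hence the opposite bound. Therefore

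$$M(1,1)=\frac{1-\pi_d}{1-\pi_de^{\tilde g}}. \tag{16}$$

Write the summand of Eq. (13) as $P(0,b)P(x,b)\,E_{n,\gamma}\xi_b$, where

$$\xi_b=X_1X_2\,Y\,U,\qquad Y=\prod_i\zeta_i(b)W_i(b),\qquad U=\frac1{W_1(0)W_2(x)}. \tag{17}$$

Under $E_{n,\gamma}$ the variables $X_1,X_2,Y$ are independent, and $E_{n,\gamma}Y=e^\gamma M(1,1)$.

By Eq. (14), $E_{n,\gamma}\xi_b\le C$ for all $b$. The sites outside the window $R^2/K\le n\le KR^2$, $|y|\le KR$ carry a fraction of $G(x)$ that vanishes as $K\to\infty$, uniformly in large $R$. So it suffices to prove $E_{n,\gamma}\xi_b\to e^\gamma M(1,1)$ uniformly in this window and in $\gamma$.

In the window, $\Xi=X_1X_2Y$ is uniformly integrable by Eq. (8). Pitt's theorem and Eq. (11) give $E[\Xi U^2]\le C$. Consequently

$$E[\xi_b;\ \xi_b>\lambda\lambda']\le C/\lambda+\lambda\,E[\Xi;\ \Xi>\lambda'],$$

so $\xi_b$ is also uniformly integrable.

By Eqs. (8), (10) and (11),

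$$\xi_b-\overleftarrow W_{1,t}(b)\,\overleftarrow W_{2,t}(b)\,Y\longrightarrow0$$

in probability, uniformly in the window, as $R\to\infty$ and then $t\to\infty$. The subtracted term is uniformly integrable and has mean exactly $e^\gamma M(1,1)$. Integrating over $\gamma$ gives $\Gamma/G\to(e^{\tilde g}-1)M(1,1)$, which is part (b).

## IV. JOINT MOMENTS AND THE ANOMALOUS EXPONENT

### A. A finite-size criterion

For sites reachable from the origin let

$$u(b)=E\big[Z_1(0,b)^{p_1}Z_2(0,b)^{p_2}\big],$$

and put $u=0$ elsewhere. Define

$$m_n=\sum_{n(b)=n}u(b),\qquad \Sigma_N=\sum_{n=0}^Nm_n,\qquad \Sigma=\lim_N\Sigma_N.$$

Let $\mathcal K$ be the compact set of $\mathbf p\in[0,1]^2$ for which $u(b)\le1$ at every site. We show that

$$q=\max_{\mathbf p\in\mathcal K}|\mathbf p|=\sup\{|\mathbf p|:\Sigma(\mathbf p)<\infty\}. \tag{18}$$

Because $p_i\le1$ and $Z_i(0,f)\ge Z_i(0,a)Z_i(a,f)$,

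$$\partial_aZ_i(0,f)^{p_i}=p_iZ_i(0,f)^{p_i-1}Z_i(0,a)Z_i(a,f)\le\big[Z_i(0,a)Z_i(a,f)\big]^{p_i}. \tag{19}$$

The same holds with $W_{i,N}$ in place of $Z_i(\cdot,f)$. Switch on the slices in increasing order. The potentials after the current slice are then independent, so Eqs. (12) and (19), with Jensen's inequality and Fatou's lemma, give

$$M(\mathbf p)\le1+\tilde g\,\Sigma(\mathbf p). \tag{20}$$

Also $W_i(0)\ge Z_i(0,b)W_i(b)$ gives $M\ge u(b)M$. Thus $\Sigma<\infty$ implies $M<\infty$, which in turn implies $\mathbf p\in\mathcal K$.

For the converse we derive an inequality of Simon-Lieb type and use it as in Ref. [16]. An analogy between fractional moments and pinning models was suggested in Ref. [10].

Fix $T<n(f)$. Let $u^T(a,f)$ be the joint moment from $a$ to $f$ when the crosscorrelation is present only after time $T$. Switching on the slices $1,\dots,T$ in this order gives

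$$u(f)\le u^T(0,f)+\tilde g\sum_{1\le n(a)\le T}u(a)\,u^T(a,f).$$

Next start from independent potentials and switch on the slices $n(f),\dots,T+1$ in this order. Applying Jensen's inequality before the current slice gives

$$u^T(a,f)\le P(a,f)^{|\mathbf p|}+\tilde ge^{\tilde g}\sum_{T<n(b)\le n(f)}P(a,b)^{|\mathbf p|}\,u(f-b).$$

Since $u(0)=1$, the two combine, with $B=(1+\tilde g)(1+\tilde ge^{\tilde g})$, into

$$u(f)\le B\sum_{n(a)\le T<n(b)\le n(f)}u(a)\,P(a,b)^{|\mathbf p|}\,u(f-b). \tag{21}$$

Assume $|\mathbf p|\ge r$, and set $k_j=\sum_{n(b)>j}P(0,b)^r\le C(1+j)^{-\alpha}$. Summing Eq. (21) over $T<n(f)\le N$ gives

$$\Sigma_N\le\Sigma_T+\phi_T\Sigma_N,\qquad \phi_T=B\sum_{j=0}^Tm_j\,k_{T-j}. \tag{22}$$

If $\phi_T<1$ for some $T$, then $\Sigma<\infty$. Conversely, $\Sigma<\infty$ implies $\phi_T\to0$. When $\Sigma=\infty$ we have $\phi_T\ge1$ for all $T$, and summing over $T\le N$ yields

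$$\Sigma_N\ge cN^{\alpha'},\qquad\alpha'=\min(\alpha,1/2).$$

So the growth exponent $\sigma(\mathbf p)=\limsup_N\ln\Sigma_N/\ln N$ has a gap. It is $0$ if $\Sigma<\infty$ and at least $\alpha'$ otherwise.

The function $\sigma$ is nonnegative, and it is convex by Hölder's inequality. On $\mathcal K$ it is at most $d+1$. By Eq. (9) and the Cauchy-Schwarz inequality, $\Sigma(\mathbf p_0)\le C$.

Join $\mathbf p_0$ by a segment to a maximiser of $|\mathbf p|$ in $\mathcal K$. Along the segment $|\mathbf p|\ge r$, and $\sigma$ is finite, convex, nonnegative and initially zero. It is therefore continuous except possibly at the far end, and cannot cross the gap. Hence $\Sigma<\infty$ on the whole segment except possibly its far end. This proves Eq. (18).

The first formula in Eq. (18) is upper semicontinuous in the couplings, since $u(b)\le1$ is a closed condition. The second is lower semicontinuous, since $\phi_T<1$ is an open condition. So $\eta$ is continuous. It is nondecreasing in $\tilde g$ by Eq. (12), and $q\ge r$ gives $\eta<d-2$. Finally, Eq. (15) gives the upper bound in Eq. (7).

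### B. Rare regions

Suppose $q<2$, and fix $\theta>0$ with $q+4\theta<2$. Constants here may depend on $\tilde g$ and $\theta$. We construct a small region that attracts both polymers, by concatenating favourable blocks as in Refs. [10,12].

For each reachable $b$ and each $\mathbf p$, let $Q$ be the law with density $Z_1(0,b)^{p_1}Z_2(0,b)^{p_2}/u(b)$. Associate with it the numbers

$$v_i=E_Q\ln Z_i(0,b),\qquad H=p_1v_1+p_2v_2-\ln u(b),$$

so that $H$ is its relative entropy. Let $\mathcal C$ be the convex cone of finite nonnegative combinations of these triples $(H,v_1,v_2)$. The minimax theorem gives

$$\inf_{\mathcal C}\Big[H+\sum_i(1-v_i)_+\Big]=\max_{\mathbf p\in[0,1]^2}\ \inf_{\mathcal C}\big[\,|\mathbf p|+H-p_1v_1-p_2v_2\big]\le q. \tag{23}$$

Indeed, for $\mathbf p\in\mathcal K$ the zero triple gives $|\mathbf p|\le q$. For $\mathbf p\notin\mathcal K$, a site with $u(b)>1$ supplies a ray along which the bracket tends to $-\infty$.

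Choose a triple in $\mathcal C$ for which the left bracket is at most $q+\theta$. Suppose it combines blocks with displacements $b_j$ and coefficients $\kappa_j$. Concatenate $\lfloor\kappa_jd\ln R\rfloor$ copies of each block. The total displacement $e$ has duration $\ell\le C\ln R$, and $Z_i(0,e)$ is at least the product over the blocks.

Apply the law of large numbers under the product of the tilted laws, both to $\ln Z_i$ and to the logarithm of the density. For large $R$ it gives

$$\Pr\big[Z_i(0,e)\ge R^{d(v_i-\theta)}\text{ for }i=1,2\big]\ge\tfrac12R^{-d(H+\theta)}. \tag{24}$$

Let

$$\mathcal B=\{(n,y):R^2\le n\le2R^2,\ |y|\le R\}.$$

On this set $P(x_i,b)\asymp R^{-d}$. For $b\in\mathcal B$, let $D_b$ be the set of sites reachable from $b$ in $1,\dots,\ell$ steps. We can choose $cR^{d+2}/\ell^{d+1}$ sites $b$ whose sets $D_b$ are disjoint.

Switch on the crosscorrelation in these sets one at a time, and then everywhere else. The last step does not decrease the covariance, by Eq. (12). The step for $D=D_b$ increases it by

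$$E\big[\operatorname{Cov}_D(h_1(0),h_2(x))\big],$$

where $\operatorname{Cov}_D$ and $E_D$ average over $D$ with the outside potentials fixed. This conditional covariance is always nonnegative, by Pitt's theorem.

Split $W_i(x_i)=W_i^\circ+W_i^\bullet$ into paths that avoid $D$ and paths that hit it. Then $EW_i^\bullet\le C\ell^{d+1}R^{-d}$. By Eqs. (8) and (11), Markov's inequality and a union bound, there is a constant $K$ such that the following hold for $i=1,2$ with probability at least $1/2$, for large $R$:

$$K^{-1}\le W_i^\circ\le K,\qquad Z_i(x_i,b)\ge K^{-1}R^{-d},$$

$$W_i(b+e)\ge K^{-1},\qquad E_DW_i^\bullet\le K\ell^{d+1}R^{-d}.$$

This event depends only on the outside potentials. On it, put $\varphi_i=\ln(1+W_i^\bullet/W_i^\circ)\ge0$. Then

$$\operatorname{Cov}_D(h_1,h_2)=\operatorname{Cov}_D(\varphi_1,\varphi_2),\qquad E_D\varphi_i\le K^2\ell^{d+1}R^{-d}.$$

Moreover $W_i^\bullet\ge Z_i(x_i,b)Z_i(b,b+e)W_i(b+e)$. So the event in Eq. (24), translated to $b$, forces $\varphi_i\ge cR^{-d[(1-v_i)_++\theta]}$. Therefore

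$$\operatorname{Cov}_D(h_1,h_2)\ge cR^{-d(q+4\theta)}-C\ell^{2d+2}R^{-2d}.$$

The second term is negligible because $q+4\theta<2$. Summing over the regions and letting $\theta\to0$ gives $\Gamma(x)\ge R^{d+2-dq-o(1)}$. This proves Eq. (7) when $q<2$.

## V. THE TRANSITION ACROSS THE LINE $\tilde g=g_*$

We use a two-path version of the size-biasing construction of Ref. [17]. Given paths $S^1,S^2$, shift $(V_1(b),V_2(b))$ by $(g_1,\gamma_b)$ along $S^1$ and by $(\gamma_b,g_2)$ along $S^2$. Call these shifts $\Delta_1$ and $\Delta_2$. For finite paths, completing the square gives

$$E\Big[F(V)\prod_{S^1}\zeta_1\prod_{S^2}\zeta_2\Big]=\exp\Big(\sum_{b\in S^1\cap S^2}\gamma_b\Big)\,E\,F(V+\Delta_1+\Delta_2). \tag{25}$$

For independent random paths, $\tilde E$ and $\tilde P$ denote the joint average over the paths and the shifted potentials.

### A. Upper bound

Take free walks from the origin, with successive contacts $a_0=0,a_1,a_2,\dots$, and let $\gamma_b\equiv\tilde g$. For $\mathbf p=(1-\delta,1-\delta)$, Eq. (25) gives

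$$\Sigma(\mathbf p)=\sum_{k\ge0}e^{\tau k}\psi_k(\delta),\qquad \psi_k(\delta)=\tilde E\Big[\big(Z_1(0,a_k)Z_2(0,a_k)\big)^{-\delta}\,\Big|\,L\ge k\Big]. \tag{26}$$

The pieces between contacts are independent, and $Z_i(0,a_{k+l})\ge Z_i(0,a_k)Z_i(a_k,a_{k+l})$. Hence $\psi_{k+l}\le\psi_k\psi_l$.

Suppose $\tau\ge0$, and put $\delta_0=1-r/2$. Then $\sum_k\psi_k(\delta_0)\le\Sigma(\mathbf p_0)\le C$. So $\psi_{k_0}(\delta_0)\le1/2$ for some $1\le k_0\le2C$, and submultiplicativity gives $\psi_k(\delta_0)\le Ce^{-ck}$. By Jensen's inequality there is $c_1>0$, independent of $\tilde g$, with

$$\psi_k(\delta)\le Ce^{-c_1\delta k}\qquad(0<\delta\le\delta_0).$$

Choose $\delta=\min\{\delta_0,\ \tau/c_1+1/\ln R\}$. In either case $\Sigma(\mathbf p)\le C\ln R$. Equations (15) and (20) then give

$$R^{d-2}\Gamma(x)\le C\tilde g\,R^{C\tau}\ln R.$$

Since $ke^{\tau k}\le\Phi(2k)$, this is the upper bound in Eq. (6).

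Suppose $\tau<0$. Equations (15) and (16) give $R^{d-2}\Gamma\le C\tilde g/|\tau|$. The bound $C\tilde g\ln R$ also holds. If $g_*\le\sqrt{g_1g_2}$, it follows from the case $\tau=0$ and the monotonicity of $M$. Otherwise $|\tau|$ is bounded below. As $\Phi(k)\asymp\min(k,1/|\tau|)$, the upper bound in Eq. (6) follows.

### B. Lower bound

Fix $b\in\mathcal B$ and use the crosscorrelations of $E_{n(b),\gamma}$. Let $S^i$ start at $x_i$, be conditioned to pass through $b$, and then continue freely. Now $L$ counts the contacts after $b$.

Shifting along $S^i$ alone produces a law with density $J_i=X_i\zeta_i(b)W_i(b)$, and $\|J_i\|_r\le C$ by Eq. (8). Let $s=r/(r-1)$, and let $A$ be any event for the potentials. The paths are independent, so two applications of Hölder's inequality give

$$\tilde P(A)=E_{S^2}E\big[J_1(V)\,1_A(V+\Delta_2)\big]\le C\big(E[J_21_A]\big)^{1/s}\le C\Pr(A)^{1/s^2}. \tag{27}$$

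In particular, the shifted partition functions converge almost surely to positive limits. Apply Eq. (25) at finite length and then Fatou's lemma. In the notation of Eq. (17),

$$E_{n,\gamma}\xi_b\ge\tilde E\big[e^{\tilde gL}U\big]=(1-\pi_d)\sum_{k\ge0}e^{\tau k}\,\tilde E[U\mid L=k]. \tag{28}$$

Put $T=\lfloor R\rfloor<n(b)$, and consider two events:

- $A_1$ is the event that $W_{i,T}(x_i)>K$ for some $i$. Under $\tilde P$ it is independent of $L$. By Eq. (27) and Markov's inequality, $\tilde P(A_1)\le1/4$ for a large constant $K$.
- $A_2$ is the event that $|W_i(x_i)-W_{i,T}(x_i)|>1$ for some $i$. By Eqs. (10) and (27), $\tilde P(A_2\mid L=k)\le C\pi_d^{-k}R^{-\alpha/s^2}$. This is at most $1/4$ for $k\le c\ln R$ and $R\ge R_0$.

Outside both events $U\ge(K+1)^{-2}$. So Eq. (28) is at least

$$c\sum_{0\le k\le c\ln R}e^{\tau k}\ge c\,\Phi(c\ln R).$$

Insert this in Eq. (13) and use $\sum_{b\in\mathcal B}P(0,b)P(x,b)\ge cR^{2-d}$. This completes part (c).

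### C. The exponent near the line

Equation (6) implies $\Gamma\ge R^{2-d-o(1)}$ for every $\tilde g>0$. This supplies the lower bound in Eq. (7) in the remaining case $q=2$. Comparing Eqs. (6) and (7) gives $\eta=0$ for $\tau\le0$ and $c\tau\le\eta\le C\tau$ for $\tau>0$. Part (d), and with it the theorem, is proved.

## VI. SUMMARY

We have obtained the phase diagram of two directed polymers with positively crosscorrelated Gaussian potentials throughout subcritical weak disorder, in every dimension $d\ge3$. The crosscorrelation never binds the polymers. At $\tilde g=\ln(1/\pi_d)$, where the averaged product of their partition functions diverges, the decay of the quenched crosscorrelation changes instead. It passes from an explicit multiple of the Green function, through a logarithmic correction, to a power law with a continuously varying exponent. Equations (4) and (18) characterise that exponent exactly, though not in closed form.

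The proofs do not cover $g_i\ge g_c$, and hence do not cover $d\le2$. We have also not treated more than two polymers. It would be interesting to know whether joint fractional moments of $m$ partition functions govern the $m$-body effects discussed in Ref. [1].
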